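\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\def\pr{\mathsf{P}}
\def\ep{\mathsf{E}}
\def\F{\mathcal{F}}
\def\op{\mathrm{o}_{\pr}}

\title{Short proofs of the limit theorems for non-stationary threshold autoregressive models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the two theorems of Liu, Ling and Shao on the least-squares estimator in the non-stationary $\operatorname{TAR}(1)$ model. The unit root case follows from a deterministic comparison with a reflected random walk, and the explosive case from L\'evy's zero--one law. The comparison also extends the unit root theorem to a larger parameter region.
\end{abstract}

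\section{Introduction}\label{sec1}

Threshold autoregressive (TAR) models go back to Tong \cite{Tong}. Without intercepts, the $\operatorname{TAR}(1)$ model is
\begin{equation}\label{model}
Y_t=f(Y_{t-1})+\varepsilon_t,\qquad
f(y)=\begin{cases}\alpha y,& y>r,\\ \beta y,& y\le r,\end{cases}
\end{equation}
where the errors $\varepsilon_t$ are i.i.d., $\ep\varepsilon_1=0$, $\ep\varepsilon_1^2=\sigma^2\in(0,\infty)$, and $Y_0$ is independent of the errors. Petruccelli and Woolford \cite{PW} identified the ergodic region, and Chan \cite{Chan} developed least-squares theory for the stationary model. Outside that region, Pham, Chan and Tong \cite{PCT} studied strong consistency.

Write $X_t=Y_tI\{Y_t>r\}$. For known $r$, the least-squares estimator (LSE) $\hat\alpha_n=\sum_{t=1}^{n-1}X_tY_{t+1}/\sum_{t=1}^{n-1}X_t^2$ satisfies
\begin{equation}\label{lse}
\hat\alpha_n-\alpha=\frac{\sum_{t=1}^{n-1}X_t\varepsilon_{t+1}}{\sum_{t=1}^{n-1}X_t^2}.
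\end{equation}
(In the theorems below, the denominator is positive with probability tending to one.) Liu, Ling and Shao \cite{LLS} found its limiting distribution, under further conditions, in two cases:
\[
\text{Case I:}\quad \alpha=1,\ \beta<1;\qquad\qquad
\text{Case II:}\quad \alpha>1,\ \beta\le1.
\]
Gao, Tj{\o}stheim and Yin \cite{GTY} treated models with a unit root regime through null recurrent Markov chains. Bykhovskaya and Duffy \cite{BD} and Duffy, Mavroeidis and Wycherley \cite{DMW} obtained reflected Brownian limits for censored and kinked autoregressions of higher order. Pilipenko and Sarantsev \cite{PS} proved a deterministic theorem on the convergence of regime-switching paths to reflected ones.

This paper reproves both main theorems of \cite{LLS}. In Case I, we show that on every sample path $X_t$ is within a multiple of the largest error, up to a constant, of a sequence satisfying $|Z_t|=|Z_{t-1}+\varepsilon_t|$. For such a sequence the classical unit root calculation applies unchanged. This one inequality replaces the moment lemma, the truncation and the $L^p$ comparisons in \cite{LLS}. It also avoids the Skorokhod map and any estimate of the time spent below $r$. In Case II, one application of L\'evy's zero--one law replaces the separate arguments of \cite{LLS} for recurrence, for growth and for positivity of the limit.

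Several ideas are borrowed. The comparison with a process of slope $-1$, and the change of signs that turns that process into a martingale, come from \cite{LLS}. Our way of making the comparison is a discrete version of the usual uniqueness argument for the reflection problem of Skorokhod \cite{Sk}. The passage from geometric growth to the law of the LSE follows Anderson \cite{And} and \cite{LLS}. All these steps are proved below.

Section \ref{sec2} states the two theorems, and Sections \ref{sec3} and \ref{sec4} prove them. Section \ref{sec5}, which is not needed for these proofs, extends the first theorem. We write $\F_t=\sigma\{Y_0,\varepsilon_1,\ldots,\varepsilon_t\}$, $x^{\pm}=\max(\pm x,0)$ and $\mu_t=f(Y_t)$, so that $Y_{t+1}=\mu_t+\varepsilon_{t+1}$. The letter $C$ stands for constants depending only on $\beta$, and $B$ is a standard Brownian motion. Besides elementary probability, we use three classical results.
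\begin{itemize}
\item[(F1)] (Brown \cite{Brown}.) Let $\{e_k,\F_k\}$ be martingale differences with $\ep(e_k^2\mid\F_{k-1})=\sigma^2$ and $n^{-1}\sum_{k=1}^n\ep e_k^2I\{|e_k|>a\sqrt n\}\to0$ for all $a>0$. Then $n^{-1/2}\sum_{k=1}^{[nu]}e_k\Rightarrow\sigma B(u)$ on $D[0,1]$.
\item[(F2)] (L\'evy's zero--one law; see \cite{Dur}.) If $A\in\sigma(\bigcup_t\F_t)$, then $\pr(A\mid\F_t)\to I_A$ a.s.
\item[(F3)] (See \cite{Dur}.) $\limsup_{n\to\infty}\sum_{k=1}^n\varepsilon_k=\infty$ a.s.
\end{itemize}

\section{Main results}\label{sec2}

The next two statements are Theorems 2.1 and 2.2 of \cite{LLS}, with the assumption $\ep Y_0^2<\infty$ removed.

\subsection{Case I}

\begin{theorem}\label{th1}
Let $\alpha=1$, and suppose that
\begin{itemize}
\item[\textup{(i)}] $\beta<1$ and $r\le0$; or
\item[\textup{(ii)}] $\beta=-1$ and $r\in\mathbb R$.
\end{itemize}
Then
\begin{equation}\label{DF}
n(\hat\alpha_n-1)\Rightarrow\frac{B^2(1)-1}{2\int_0^1B^2(u)\,\mathrm du}.
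\end{equation}
\end{theorem}

\subsection{Case II}

\begin{theorem}\label{th2}
Let $\alpha>1$ and $\beta\le1$, and suppose that
\begin{itemize}
\item[\textup{(H1)}] $r=0$; or
\item[\textup{(H2)}] $r\ne0$ and $\pr(\varepsilon_1\le x)<1$ for every $x\in\mathbb R$.
\end{itemize}
Then the numbers $m_k=\sum_{t=k}^\infty I\{Y_t\le r\}$ are a.s. finite and, with the convention $0^0=1$,
\begin{equation}\label{xi}
\xi:=\Bigl(\frac\beta\alpha\Bigr)^{m_0}Y_0+\sum_{k=1}^\infty\alpha^{-k}\Bigl(\frac\beta\alpha\Bigr)^{m_k}\varepsilon_k>0\qquad\text{a.s.}
\end{equation}
Moreover,
\[
(\alpha^2-1)^{-1}\alpha^n(\hat\alpha_n-\alpha)\Rightarrow\eta^*/\xi^*,
\]
where $\eta^*\stackrel d=\sum_{j=1}^\infty\alpha^{-j}\varepsilon_j$ and $\xi^*\stackrel d=\xi$ are independent.
\end{theorem}

\begin{remark}
For $\beta=0$, (\ref{xi}) is formula (2.4) of \cite{LLS}. Their formula (2.3), for $\beta\ne0$, has $\alpha^{-k+1}$ in place of $\alpha^{-k}$. This is a misprint: their proof, like ours, works with $\xi=\lim Y_n/\alpha^n$, which is given by (\ref{xi}).
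\end{remark}

\section{Proof of Theorem \ref{th1}}\label{sec3}

We begin with the comparison, which holds for every realization of the errors. Put $M_t=|r|+|Y_0|+\max_{1\le k\le t}|\varepsilon_k|$, with $M_0=|r|+|Y_0|$.

\begin{theorem}\label{th3}
Under the conditions of Theorem \ref{th1}, there is an $\{\F_t\}$-adapted sequence $\{Z_t\}$ such that, for all $t\ge1$,
\begin{equation}\label{couple}
|Z_t|=|Z_{t-1}+\varepsilon_t|\qquad\text{and}\qquad|X_t-Z_t|\le CM_t.
\end{equation}
\end{theorem}

\begin{proof}
First let $\beta<1$ and $r$ be arbitrary, and set $c=1+|\beta|$. Considering $y>r$, $y\le\min(r,0)$ and $0<y\le r$ in turn, we find $f(y)\ge-\beta^+y^--c|r|$. Hence $Y_t^-\le\beta^+Y_{t-1}^-+cM_t$, and induction gives
\begin{equation}\label{neg}
Y_t^-\le cM_t/(1-\beta^+).
\end{equation}
Since $\mu_t-X_t=\beta Y_tI\{Y_t\le r\}$, there is a constant $K=K(\beta)$ with
\begin{equation}\label{mu}
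|\mu_t-X_t|\le KM_t,\qquad t\ge0.
\end{equation}
It is therefore enough to find $Z_t$ within $CM_t$ of $\mu_t$.

Under (ii), take $Z_t=\mu_t$. Indeed, $|\mu_t|=|Y_t|=|\mu_{t-1}+\varepsilon_t|$.

Under (i), take $Z_0=|Y_0|$ and $Z_t=|Z_{t-1}+\varepsilon_t|$, and put $D_t=\mu_t-Z_t$. As $|x|=x+2x^-$,
\[
D_t-D_{t-1}=(\beta-1)Y_tI\{Y_t\le r\}-2(Z_{t-1}+\varepsilon_t)^-.
\]
The first term on the right is non-negative, because $\beta<1$ and $r\le0$. This has two consequences.
\begin{itemize}
\item If $D_t>D_{t-1}$, then $Y_t\le r$, so $X_t=0$. By (\ref{mu}), $D_t\le\mu_t\le KM_t$.
\item If $D_t<D_{t-1}$, then $Z_{t-1}+\varepsilon_t<0$, so $Z_t\le|\varepsilon_t|$. By (\ref{mu}) and $X_t\ge-|r|$, we get $D_t\ge-(K+2)M_t$.
\end{itemize}
Since $|D_0|\le(K+2)M_0$ and $M_t$ is non-decreasing, induction yields $|D_t|\le(K+2)M_t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
By conditioning on $Y_0$ and bounded convergence, we may take $Y_0$, and hence $Z_0$, to be constant.

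By (\ref{couple}), we can choose adapted signs $s_t\in\{-1,1\}$ recursively so that $s_0=1$ and $s_tZ_t=s_{t-1}(Z_{t-1}+\varepsilon_t)$. Then
\[
s_tZ_t=Z_0+\sum_{k=1}^ts_{k-1}\varepsilon_k.
\]
The summands are martingale differences with absolute values $|\varepsilon_k|$, so (F1) applies and
\begin{equation}\label{fclt}
|Z_{[nu]}|/\sqrt n\Rightarrow\sigma|B(u)|\qquad\text{on }D[0,1].
\end{equation}
Squaring the identity in (\ref{couple}) and summing gives $2\sum_{t=1}^{n-1}Z_t\varepsilon_{t+1}=Z_n^2-Z_1^2-\sum_{t=2}^n\varepsilon_t^2$. By (\ref{fclt}), the law of large numbers and the continuous mapping theorem,
\begin{equation}\label{joint}
\Biggl(\frac1n\sum_{t=1}^{n-1}Z_t\varepsilon_{t+1},\ \frac1{n^2}\sum_{t=1}^{n-1}Z_t^2\Biggr)
\Rightarrow\sigma^2\biggl(\frac{B^2(1)-1}2,\ \int_0^1B^2(u)\,\mathrm du\biggr).
\end{equation}

It remains to replace $Z_t$ by $X_t$. We have $\ep M_n^2=\mathrm o(n)$, since $\ep\max_{k\le n}\varepsilon_k^2\le a+n\ep\varepsilon_1^2I\{\varepsilon_1^2>a\}$ for every $a>0$. By orthogonality and (\ref{couple}),
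\[
\sigma^{-2}\,\ep\Biggl(\sum_{t=1}^{n-1}(X_t-Z_t)\varepsilon_{t+1}\Biggr)^2
=\ep\sum_{t=1}^{n-1}(X_t-Z_t)^2\le Cn\ep M_n^2=\mathrm o(n^2).
\]
So the replacement changes the first coordinate in (\ref{joint}) by $\op(1)$. By the triangle inequality in $\mathbb R^{n-1}$, it also changes the square root of the second coordinate by $\op(1)$. Since $\int_0^1B^2(u)\,\mathrm du>0$ a.s., (\ref{DF}) follows from (\ref{lse}).
\end{proof}

\begin{remark}
We have $|Y_t-|Z_t||\le Y_t^-+|r|+|X_t-Z_t|\le CM_t$ by (\ref{couple}) and (\ref{neg}). Hence (\ref{fclt}) also gives $Y_{[nu]}/\sqrt n\Rightarrow\sigma|B(u)|$ on $D[0,1]$, which is Theorem 3.1 of \cite{LLS}.
\end{remark}

\section{Proof of Theorem \ref{th2}}\label{sec4}

Here the key fact is the geometric growth of $Y_n$.

\begin{theorem}\label{th4}
Under the conditions of Theorem \ref{th2}, almost surely $m_0<\infty$ and $Y_n/\alpha^n\to\xi\in(0,\infty)$, with $\xi$ as in \textup{(\ref{xi})}.
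\end{theorem}

\begin{proof}
Let $A$ be the event that $Y_n/\alpha^n$ has a finite positive limit. Put $V_t=\sum_{j=1}^\infty\alpha^{-j}|\varepsilon_{t+j}|$, which has a finite mean. If $Y_t>|r|+V_t$, then induction on $k$ shows that the process stays above $r$, with
\[
\alpha^{-k}Y_{t+k}=Y_t+\sum_{j=1}^k\alpha^{-j}\varepsilon_{t+j}\ge Y_t-V_t>|r|,\qquad k\ge0.
\]
The series converges absolutely, so $A$ occurs. Apply this at time $t+1$. As $(\varepsilon_{t+1},V_{t+1})$ is independent of $\F_t$,
\[
\pr(A\mid\F_t)\ge g(\mu_t),\qquad\text{where } g(x)=\pr(x+\varepsilon_1>|r|+V_1).
\]
By (F2), $g(\mu_t)\to0$ a.s. on $A^c$. Since $g(x)\to1$ as $x\to\infty$, the sequence $\{\mu_t\}$ is a.s. bounded above on $A^c$.

We claim that, a.s. on $A^c$,
\begin{equation}\label{walk}
\mu_t\ge Y_t=\mu_{t-1}+\varepsilon_t\qquad\text{for all large }t.
\end{equation}
Under (H1) this is immediate, since $f(y)\ge y$ for all $y$. Under (H2), $\varepsilon_1$ is unbounded above and independent of $V_1$, so the non-decreasing function $g$ is everywhere positive. Then $g(\mu_t)\to0$ forces $\mu_t\to-\infty$, and so $|Y_t|\to\infty$. As $f(y)\ge y$ whenever $|y|>|r|$, the claim follows.

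Summing (\ref{walk}), we see that $\sum_{k=1}^n\varepsilon_k$ is a.s. bounded above on $A^c$. By (F3), $\pr(A)=1$. In particular, $Y_n\to\infty$ and $m_0<\infty$ a.s.

Finally, (\ref{model}) reads $Y_{t+1}=\alpha(\beta/\alpha)^{I\{Y_t\le r\}}Y_t+\varepsilon_{t+1}$. Iterating this shows that, once $m_n=0$, the ratio $Y_n/\alpha^n$ equals the expression in (\ref{xi}) with the sum stopped at $k=n$. So the limit is $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
By Theorem \ref{th4}, $\xi_t:=X_t/\alpha^t\to\xi>0$ a.s. Therefore
\begin{equation}\label{den}
\alpha^{-2n}\sum_{t=1}^{n-1}X_t^2=\sum_{j=1}^{n-1}\alpha^{-2j}\xi_{n-j}^2\to\frac{\xi^2}{\alpha^2-1}\qquad\text{a.s.}
\end{equation}
Let $l=[n/2]$ and $\eta_n=\sum_{t=l}^{n-1}\alpha^{t-n}\varepsilon_{t+1}$. Then
\[
\Biggl|\alpha^{-n}\sum_{t=1}^{n-1}X_t\varepsilon_{t+1}-\xi_l\eta_n\Biggr|
\le\sup_{t\geq1}|\xi_t|\sum_{t=1}^{l-1}\alpha^{t-n}|\varepsilon_{t+1}|
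+\sup_{t\ge l}|\xi_t-\xi_l|\sum_{t=l}^{n-1}\alpha^{t-n}|\varepsilon_{t+1}|.
\]
The first supremum is a.s. finite and the second tends to zero a.s. The first sum on the right has mean $\mathrm O(\alpha^{l-n})$ and the second has bounded mean. So the right-hand side is $\op(1)$. With (\ref{lse}) and (\ref{den}), this gives
\[
(\alpha^2-1)^{-1}\alpha^n(\hat\alpha_n-\alpha)=\frac{\xi_l\eta_n+\op(1)}{\xi_l^2+\op(1)}.
\]
Now $\eta_n$ is independent of $\xi_l$ and has the law of $\sum_{j=1}^{n-l}\alpha^{-j}\varepsilon_j$. Hence $(\eta_n,\xi_l)\Rightarrow(\eta^*,\xi^*)$, and the theorem follows because $\xi^*>0$ a.s.
\end{proof}

\section{A further result when $\beta<-1$}\label{sec5}

For a positive threshold, Theorem \ref{th1} covers only $\beta=-1$. The same comparison handles all smaller slopes.

\begin{theorem}\label{th5}
If $\alpha=1$ and $\beta<-1$, then \textup{(\ref{DF})} holds for every $r\in\mathbb R$.
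\end{theorem}

\begin{proof}
The proof of Theorem \ref{th1} used only (\ref{couple}), so it suffices to construct $\{Z_t\}$. Recall that (\ref{mu}) holds for all $\beta<1$ and all $r$. Let $v_t=1$ if $\mu_t\ge0$ and $v_t=-1$ otherwise, and define
\[
R_0=|Y_0|,\qquad R_t=|R_{t-1}+v_{t-1}\varepsilon_t|,\qquad Z_t=v_tR_t.
\]
Then $|Z_t|=|Z_{t-1}+\varepsilon_t|$. Put $D_t=|\mu_t|-R_t=v_t(\mu_t-Z_t)$. Since $v_{t-1}Y_t=|\mu_{t-1}|+v_{t-1}\varepsilon_t$,
\[
D_t-D_{t-1}=(|\mu_t|-v_{t-1}Y_t)-2(R_{t-1}+v_{t-1}\varepsilon_t)^-.
\]
The first term on the right is non-negative, because $|f(y)|\ge|y|$.

If $D_t>D_{t-1}$, that term is positive. Then either $Y_t\le r$, and $|\mu_t|\le KM_t$ by (\ref{mu}); or $\mu_t=Y_t$, and $|\mu_t|=-v_{t-1}Y_t\le|\varepsilon_t|$. In both cases $D_t\le(K+1)M_t$. If $D_t<D_{t-1}$, then $R_t\le|\varepsilon_t|$, so $D_t\ge-M_t$. As before, induction gives $|D_t|\le(K+2)M_t$, and (\ref{couple}) follows from (\ref{mu}).
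\end{proof}

\begin{remark}
The only part of Case I not covered by Theorems \ref{th1} and \ref{th5} is $|\beta|<1$, $r>0$, and there an extra assumption is unavoidable. If $Y_0=0$ and $|\varepsilon_t|\le(1-|\beta|)r$ for all $t$, then $|Y_t|\le r$ for all $t$, and $\hat\alpha_n$ is never defined. Thus, within Case I, (\ref{DF}) holds for every error law and initial value exactly when $r\le0$ or $\beta\le-1$.
\end{remark}

\end{document}
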